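\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\RK{\widehat{\RR^k}}
\newcommand\LL{{\rm L}}
\newcommand\BB{{\mathcal B}}
\newcommand\supp{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Rem}[thm]{Remark}
\newenvironment{defn}{\begin{Defn}\rm}{\hfill$\Box$\end{Defn}}
\newenvironment{rem}{\begin{Rem}\rm}{\hfill$\Box$\end{Rem}}
\newenvironment{prf}[1][Proof]{\par\noindent{\bf #1.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Continuous wavelet transforms from semidirect products:\\
Integrable wavelets and the critical Lebesgue exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
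\maketitle

\begin{abstract}
The general existence theorems for continuous wavelets associated to a
non-unimodular group $G=\RR^k\rtimes H$ provide wavelets in $\LL^2$. We ask when
they can be found in $\LL^p$ with $p<2$. A wavelet with continuous Fourier
transform exists iff $H$ acts properly on an open conull set of frequencies. This
condition also characterizes the existence of wavelets in $\LL^1$, unless the
modular function of $H$ equals $|\det|^\alpha$ for some $0\le\alpha<1$. In that
case we obtain a wavelet lying in all $\LL^p$ with $p>2/(2-\alpha)$, and we show
that this range is optimal for every $\alpha$. The endpoint $p=1$ is nevertheless
attained by all amenable unimodular $H$. In particular, every abelian dilation
group which has a wavelet has an integrable one.
\end{abstract}

\section*{Introduction}

Since the work of Grossmann, Morlet and Paul \cite{GMP}, wavelet inversion
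formulas have been understood as statements about group representations. In higher
dimensions the relevant group is $G=\RR^k\rtimes H$, for a closed matrix group $H$,
and the wavelets are the admissible vectors of its quasiregular representation
$\pi$ on $\LL^2(\RR^k)$. Bernier and Taylor \cite{BT} treated dilation groups with
open free dual orbits. F\"uhr and Mayer \cite[Theorem 1.7]{FM} and Laugesen,
Weaver, Weiss and Wilson \cite{LWWW} went far beyond this case. If $G$ is
non-unimodular, their theorem provides an admissible vector for the
subrepresentation $\pi_U$ belonging to any invariant subset $U$ of $\Omega_{rc}$,
the set of frequencies with compact stabilizer and locally closed orbit. If $G$ is
unimodular, $\pi$ itself has no admissible vector. F\"uhr \cite{Fu} later replaced
local closedness by the existence of a measurable transversal, and thereby
obtained a necessary and sufficient condition. Abelian groups are studied in
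detail in \cite{BCFM}.

These theorems guarantee no decay of the wavelet beyond square-integrability,
whereas classically a wavelet is an integrable function. Better wavelets are known
if $H$ acts properly \emph{and cocompactly} on an open conull set. Then Currey,
F\"uhr and Taylor \cite{CFT}, building on \cite{GKT,KT}, construct admissible
Schwartz functions; see also \cite{FV}. Cocompactness is a strong restriction,
though. Among the one-parameter groups it admits only the expansive ones. We are
not aware of a general result on the decay of wavelets without it.

The purpose of this paper is to extend the existence theorem of \cite{FM} from
$\LL^2$ to the scale of $\LL^p$-spaces, with no compactness assumption. It turns
out that the unimodular case $\Delta_H=|\det|$ is the last member of a family of
exceptional cases,
\[
 \Delta_H=|\det|^\alpha~,\qquad 0\le\alpha\le1~,
\]
each with its own critical exponent $2/(2-\alpha)$. Outside this family, an
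integrable wavelet exists precisely when the dual action is proper on an open
conull set. Inside it, properness yields a wavelet belonging to every $\LL^p$
above the critical exponent (for $\alpha<1$), and in general no more.

Section 1 contains these existence results (Theorem \ref{main}). The construction
starts from the device of \cite{FM,LWWW}, which is to cut the orbit space into
pieces and to move each piece by a suitable dilation. For unimodular $H$,
dilations do not change $\LL^1$-norms, and a different method is required. It is
developed in Section 2, where we show that an amenable unimodular group has an
integrable wavelet as soon as it has any wavelet (Theorem \ref{amen}). Section 3
proves that the critical exponent is optimal for each $\alpha$ (Theorem
\ref{sharp}), that amenability cannot be omitted in Section 2, and that the
hypothesis of \cite{FM} alone gives no exponent below $2$. The appendix shows that
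for amenable groups, and for groups with finitely many components, our properness
assumption follows from the mere existence of a wavelet.

We close the introduction by fixing notation. $H<{\rm GL}(k,\RR)$ is closed, with
left Haar measure $dh$ and modular function $\Delta_H$, so that
$|Bh|=\Delta_H(h)|B|$. The modular function of $G$ is
$\Delta_G(h)=\Delta_H(h)|\det h|^{-1}$, and
$\pi(x,h)f(y)=|\det h|^{-1/2}f(h^{-1}(y-x))$. Frequencies are row vectors
$\xi\in\RK$, on which $H$ acts from the right, and
$\widehat f(\xi)=\int f(x)e^{-2\pi i\xi x}dx$. For a measurable invariant set $U$,
the restriction of $\pi$ to the functions whose Fourier transform vanishes off $U$
is called $\pi_U$. Such a function $\psi\in\LL^2$ is {\bf admissible} for $\pi_U$
if $f\mapsto\langle f,\pi(\cdot)\psi\rangle$ maps that space isometrically into
$\LL^2(G)$. By \cite[Theorem 1.3]{FM}, this is equivalent to
\begin{equation}\label{cald}
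 T\widehat\psi=1\ \mbox{ a.e. on }U~,\qquad\mbox{where}\quad
 T\varphi(\xi):=\int_H|\varphi(\xi h)|^2\,dh~.
\end{equation}
The function $T\varphi$ is $H$-invariant. We write $[\varphi]_p$ for the
$\LL^p$-norm of the inverse Fourier transform $\check\varphi$. The operators
$D_h\varphi(\xi)=\Delta_H(h)^{1/2}\varphi(\xi h)$ satisfy
\begin{equation}\label{scal}
 T(D_h\varphi)=T\varphi~,\qquad
 [D_h\varphi]_p^2=\Delta_H(h)\,|\det h|^{2/p-2}\,[\varphi]_p^2
 \qquad(1\le p\le\infty)~.
\end{equation}

\section{Admissible vectors in Lebesgue spaces}

Two properties of the dilation group govern the results of this section.

\begin{defn}
$H$ acts {\bf properly} on an open invariant set $O$ if
$\{h:Ch\cap C\neq\emptyset\}$ is compact for each compact $C\subset O$. A
measurable invariant set is {\bf essentially proper} if it differs from such an
$O$ by a null set.

Let $G$ be non-unimodular. We call $H$ {\bf resonant} if $\Delta_H=|\det|^\alpha$
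for some $\alpha\in[0,1)$. Then $\alpha$ is unique, and
\[ p_H:=\frac{2}{2-\alpha}\in[1,2) \]
is the {\bf critical exponent} of $H$.
\end{defn}

We first note that properness is forced by a very mild decay of the wavelet. For
related connections between orbit integrals and properness, see \cite{Ri}.

\begin{lemma}\label{nec}
If $\pi_U$ has an admissible vector with continuous Fourier transform $\varphi$,
then $U$ is essentially proper.
\end{lemma}
\begin{prf}
$T\varphi$ equals ${\bf 1}_U$ almost everywhere, and it is lower semicontinuous by
Fatou's lemma. Hence $T\varphi\le1$ everywhere, and the open invariant set
$O=\{T\varphi>1/2\}$ differs from $U$ by a null set. Suppose that
$\xi_n\to\xi\in O$ and $\xi_nh_n\to\eta\in O$, with $h_n\to\infty$. Pick a compact
$Q\subset H$ over which both $|\varphi(\xi h)|^2$ and $|\varphi(\eta h)|^2$ have
integral greater than $1/2$. For large $n$ the sets $Q$ and $h_nQ$ are disjoint,
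and we reach the contradiction
\[ T\varphi(\xi_n)\ge\int_Q|\varphi(\xi_nh)|^2dh+\int_Q|\varphi(\xi_nh_nh)|^2dh>1~.\]
\end{prf}

\begin{rem}\label{glue}
Let $H$ act properly on $O$. Then $O/H$ is locally compact, Hausdorff and second
countable. So there are $\theta_n\in C_c^\infty(O)$ such that the images of the
sets $\{\theta_n\ne0\}$ form a locally finite cover of $O/H$. The invariant
function $\sum_iT\theta_i$ is smooth and positive on $O$. Dividing $\theta_n$ by
its square root gives $\varphi_n\in C_c^\infty(O)$ with
\begin{equation}\label{part}
 \sum_nT\varphi_n=1\quad\mbox{on }O~.
\end{equation}
If functions $\varphi_n\in C_c(O)$ fulfill (\ref{part}), have disjoint supports
and satisfy $\sum[\varphi_n]_2<\infty$, then $\sum\check\varphi_n$ is admissible
for $\pi_O$. Disjointness is easily arranged. Replacing $\varphi_n$ by
$D_h\varphi_n$ preserves (\ref{part}), and as $h\to\infty$ the support of
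$D_h\varphi_n$ leaves every compact subset of $O$. Thus, when the $\varphi_n$ are
modified one after the other, each can be made disjoint from its predecessors. We
will do so without further mention.
\end{rem}

\begin{thm}\label{main}
Let $G$ be non-unimodular, and let $U\subset\RK$ be measurable and $H$-invariant.
\begin{itemize}
\item[(a)] $\pi_U$ has an admissible vector with continuous Fourier transform iff
$U$ is essentially proper.
\item[(b)] Assume that $H$ is not resonant. Then $\pi_U$ has an admissible vector
in $\LL^1(\RR^k)$ iff $U$ is essentially proper. In this case it has one in
$\LL^1(\RR^k)\cap\LL^\infty(\RR^k)$.
\item[(c)] If $H$ is resonant and $U$ is essentially proper, then $\pi_U$ has an
admissible vector which belongs to $\LL^p(\RR^k)$ for all $p_H<p\le\infty$.
\end{itemize}
\end{thm}
\begin{prf}
Necessity in (a) and (b) is Lemma \ref{nec}. For the rest we may assume that $U$ is
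an open set on which $H$ acts properly. Take $\varphi_n\in C_c^\infty(U)$ with
(\ref{part}).

(a) Applying powers of $D_h$ with $\Delta_G(h)<1$, we achieve
$[\varphi_n]_2\le2^{-n}$. The closed set $Z=\{\Delta_H\le1,\ \Delta_G\le1\}$ is not
compact. Indeed, if $H$ is unimodular, $Z$ contains the positive powers of $h$.
Otherwise we use that $Z$ contains the closure of the commutator subgroup, which
is noncompact because compact-by-abelian groups are unimodular. Now replace
$\varphi_n$ by $N^{-1/2}\sum_{i=1}^ND_{h_i}\varphi_n$, with $h_i\in Z$ such that
the summands have disjoint supports. This preserves $T\varphi_n$ and does not
increase the $\LL^2$-norm. For large $N$ the supremum norm drops below $2^{-n}$,
so that $\sum\varphi_n$ converges uniformly.

(b) The image of $(\log\Delta_H,\log\Delta_G)$ is a subgroup of $\RR^2$. By
assumption it lies in none of the lines $(1-\alpha)u+\alpha v=0$, $0\le\alpha\le1$.
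So its linear span meets the open negative quadrant. A subgroup is at bounded
distance from every point of its span, hence there is $h\in H$ with
\[ \Delta_H(h)<1~,\qquad\Delta_G(h)<1~. \]
Let $\delta=|\det h|$ and $\varphi=\varphi_n$. If $\delta\ge1$, then (\ref{scal})
shows that $[D_h^j\varphi]_1$ and $[D_h^j\varphi]_\infty$ tend to zero as
$j\to\infty$. If $\delta<1$, we first pass to
$\varphi^t(\xi)=e^{it|\xi|^2}\varphi(\xi)$, which does not affect $T\varphi$. For
$t\ge1$ we have
\[ [\varphi^t]_\infty\le Ct^{-k/2}~,\qquad[\varphi^t]_1\le Ct^{k/2}~. \]
The first is the dispersive estimate for the Schr\"odinger group, and the second
follows from $\|f\|_1^2\le C\|f\|_2\,\||x|^kf\|_2$. With $t^k=\delta^{-j}$,
equation (\ref{scal}) gives
\[ [D_h^j\varphi^t]_1^2+[D_h^j\varphi^t]_\infty^2\le C\Delta_H(h)^j\delta^{-j}
 =C\Delta_G(h)^j\to0~. \]
In either case we can achieve $[\varphi_n]_1+[\varphi_n]_\infty\le2^{-n}$.

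(c) Since $G$ is non-unimodular, there is $h\in H$ with $|\det h|>1$. By
(\ref{scal}), $D_h$ multiplies $[\varphi]_p$ by $|\det h|^{1/p-1/p_H}$. So we can
achieve $[\varphi_n]_p\le2^{-n}$ for $p_H+1/n\le p\le\infty$. As each
$\check\varphi_n$ is a Schwartz function, $\sum\check\varphi_n$ converges in
$\LL^p$ for all $p>p_H$, including $p=2$.
\end{prf}

For two large classes of groups the properness condition is automatic. Recall from
\cite{LWWW} that $G$ is non-unimodular whenever $\pi$ has an admissible vector.
Proposition \ref{auto} of the appendix therefore gives the following.

\begin{cor}
Let $H$ be amenable, or have finitely many connected components, and suppose that
$\pi$ has an admissible vector. Then it has one in $\LL^1\cap\LL^\infty$ if $H$ is
not resonant, and one in $\bigcap_{p_H<p\le\infty}\LL^p$ if $H$ is resonant.
\end{cor}

\section{Amenable dilation groups and the endpoint}

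Unimodular groups $H$, among them all abelian and all discrete ones, have
$p_H=1$. For them Theorem \ref{main} just misses integrability. In this section we
close the gap in the amenable case. Since moving a piece along the orbits no
longer reduces its norm, we spread it out along the orbits. This is done first on
the smallest quotient in a flag on which the action is generically proper.
Amenability then allows us to lift the result to $\RK$.

Let $\BB$ denote the Banach algebra of Fourier transforms of finite measures, with
the total variation norm. This norm is preserved by invertible linear
substitutions and by pulling back from a quotient space; we identify functions
with their pullbacks. For $\varphi\in C_c(\RK)\cap\BB$ we have
$\|\varphi\|_\BB=[\varphi]_1$. We also use Bernstein's estimate: on a space of
dimension at most $k$, functions supported in a fixed compact set, whose weak
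derivatives of order $\le k$ are bounded by $\epsilon$, have $\BB$-norm
$O(\epsilon)$.

\begin{lemma}\label{root}
Let $l$ and $M\ge l^2$ be positive integers. Let $(v_g)$ be a measurable family of
nonnegative smooth functions on an open set, indexed by a finite measure space,
whose derivatives of order $\le l$ are uniformly bounded. Then the weak
derivatives of order $\le l$ of $(\int v_g^{2M}dg)^{1/2}$ are bounded, in terms of
that bound, $M$, the dimension and the total mass.
\end{lemma}
\begin{prf}
Let $Q=\int v_g^{2M}dg$. For $|\gamma|\le l$, H\"older's inequality gives
$|\partial^\gamma Q|\le C\int v_g^{2M-l}dg\le CQ^{1-l/(2M)}$. A derivative of
$(Q+\epsilon)^{1/2}$ of order $\le l$ is a combination of terms
$(Q+\epsilon)^{1/2-i}\partial^{\gamma_1}Q\cdots\partial^{\gamma_i}Q$ with
$i\le l$. Such a term is at most $C(Q+\epsilon)^{1/2-il/(2M)}$, and the exponent
is nonnegative. Let $\epsilon\to0$.
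\end{prf}

The next lemma performs the lifting.

\begin{lemma}\label{lift}
Let $H$ be amenable, and let $W$ be the quotient of $\RK$ by an invariant
subspace. Suppose that $H$ acts properly on an open invariant set $O\subset W$,
with preimage $\widetilde O\subset\RK$. Let $g_n,g_n'\in C_c(O)\cap\BB$ satisfy
$Tg_n+Tg_n'=Tg_{n+1}$ for $n\ge n_0$. Then there are
$\varphi_i\in C_c(\widetilde O)\cap\BB$ with
\[ \sum_iT\varphi_i=\lim_nTg_n\ \mbox{ on }\widetilde O~,\qquad
 \sum_i\|\varphi_i\|_\BB\le C_k\sum_{n\ge n_0}(\|g_n\|_\BB+\|g_n'\|_\BB)~, \]
where $C_k$ depends only on $k$.
\end{lemma}
\begin{prf}
Fix a real $\Phi\in C_c^\infty(\RK)$ which equals $1$ near the origin. We claim
that for compact sets $D\subset O$ and $C\subset\widetilde O$ there is a real,
continuous, invariant function $\chi$ on $\widetilde O$ with these properties: it
equals $1$ on $CH$, it vanishes off $C'H$ for some compact
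$C'\subset\widetilde O$, and over $D$ it agrees with an element of $\BB$ of norm
at most $\|\Phi\|_\BB+1$.

Choose a real $w\in C_c^\infty(O)$ with $\int_Hw(\xi h)dh=1$ on $D$ and on the
image of $C$. The set $Q=\{h:Dh\cap\supp w\ne\emptyset\}$ is compact. By Reiter's
condition, for each $\delta>0$ there is a probability density $\rho\in C_c(H)$
with $\|\rho(h^{-1}\cdot)-\rho\|_1\le\delta$ for all $h\in Q$. Let
\[ \kappa(\xi)=\int_H\rho(h)\Phi(\xi h/r)\,dh~,\qquad
 \chi(\xi)=\int_Hw(\xi h)\kappa(\xi h)\,dh~. \]
The part of $CH$ lying over $\supp w$ is compact, by properness on $O$. We take $r$
so large that $\kappa=1$ there, whence $\chi=1$ on $CH$. The second property holds
because $w\kappa\in C_c(\widetilde O)$. Finally, over $D$ we have
\[ \chi=\kappa+\int_Qw(\cdot\,h)\,\big(\kappa(\cdot\,h)-\kappa\big)\,dh~, \]
and the right-hand side has norm at most
$\|\Phi\|_\BB(1+\delta|Q|\,\|w\|_\BB)$. A small $\delta$ proves the claim.

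Apply the claim inductively, with $D=\bigcup_{i\le n}(\supp g_i\cup\supp g_i')$.
We obtain functions $\chi_n$ such that $\chi_{n+1}=1$ wherever $\chi_n\neq0$, and
such that the sets $\{\chi_n=1\}$ exhaust $\widetilde O$. Let
$s_n=\sin(\pi\chi_n/2)$ and $c_n=\cos(\pi\chi_n/2)$, so that
$c_n^2s_{n+1}^2=s_{n+1}^2-s_n^2$. As the $\varphi_i$ we take the functions
\[ g_{n_0}s_{n_0}~,\qquad g_nc_ns_{n+1}~,\qquad g_n's_{n+1}\qquad(n\ge n_0)~. \]
They have compact support in $\widetilde O$, again by properness on $O$. The power
series of sine and cosine yield the norm estimate. Since the $\chi_n$ are
invariant,
\[ T(g_nc_ns_{n+1})+T(g_n's_{n+1})=s_{n+1}^2\,Tg_{n+1}-s_n^2\,Tg_n~, \]
and the sum telescopes.
\end{prf}

\begin{thm}\label{amen}
Let $H$ be amenable and unimodular. If $\pi$ has an admissible vector, then it has
one in $\LL^1(\RR^k)\cap\LL^\infty(\RR^k)$.
\end{thm}
\begin{prf}
Let $H_1\subset H'=K\ltimes S$ be as in Lemma \ref{hull}. An admissible vector for
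$H_1$ is, up to a constant factor, admissible for $H$. Thus we may replace $H$ by
$H_1$. There is $h\in H$ with $|\det h|>1$. The operator $D_h$ preserves
$[\cdot]_1$ and multiplies $[\cdot]_\infty$ by $|\det h|^{-1}$. By Remark
\ref{glue}, it is therefore enough to find an open conull invariant set
$\widetilde O$ on which $H$ acts properly, and $\varphi_i\in C_c(\widetilde O)$
with
\begin{equation}\label{goal}
 \sum_iT\varphi_i=1\ \mbox{ on }\widetilde O~,\qquad\sum_i\|\varphi_i\|_\BB<\infty~.
\end{equation}

\smallskip\noindent
{\em Step 1: Choice of the quotient.} The group $S$ is connected and triangular
over $\RR$. So its exponential map is bijective, its stabilizers in any quotient
of $\RK$ are connected, and it has no nontrivial compact subgroups. It is
nontrivial, and by Lemma \ref{hull} almost all its stabilizers in $\RK$ are
trivial. Among the quotients of $\RK$ by the members of the flag in that lemma,
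let $W$ be the smallest one in which $S$ has a trivial stabilizer. Let $W'$ be the
next smaller one. Write $W=W'\oplus V$, where $V$ is the kernel of $W\to W'$, and
denote the points of $W$ by $\xi=(y,x)$. For a $K$-invariant inner product, each
$g\in H'$ acts on $V$ by a similarity, of ratio $a(g)$ say.

Every stabilizer $S_y$, $y\in W'$, is nontrivial. It acts on the fibre over $y$ by
maps $x\mapsto ax+t$ with $a>0$. On a nonempty, Zariski open, $H'$-invariant set
$B\subset W'$ this action is faithful, and both $S_y$ and its subgroup of
translations have constant dimension. Indeed, these are rank conditions on linear
maps defined on the Lie algebra of $S$ and depending polynomially on $y$. The
translations form a subspace $E_y\subset V$ of dimension $e$, with orthogonal
projection $P_y$. One of the following holds for all $y\in B$:
\begin{itemize}
\item[(T)] $S_y$ consists of the maps $x\mapsto x+t$ with $t\in E_y$, and $e\ge1$.
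\item[(D)] $S_y$ consists of the maps $x\mapsto c(y)+a(x-c(y))+t$ with $a>0$ and
$t\in E_y$, where $c(y)\perp E_y$.
\end{itemize}
Here $P_y$ and $c(y)$ are smooth in $y$. We use the left Haar measures $ds=dt$ and
$ds=dt\,da/a$, respectively. In case (T) let $O=B\times V$. In case (D) we have
$E_y\neq V$, since generic $S$-orbits in $W$ are free. We then let
$d(\xi)={\rm dist}(x,c(y)+E_y)$ and $O=\{\xi:y\in B,\ d(\xi)>0\}$. From
$S_{yg}=g^{-1}S_yg$ we get $E_{yg}=E_yg$ and $d(\xi g)=a(g)d(\xi)$.

Apply Lemma \ref{generic} to $S$, and recall that $H'=SK$. After replacing $B$ by
an open, conull, $H'$-invariant subset, we find for each compact $C\subset B$ a
compact $C'\subset H'$ such that
\begin{equation}\label{star}
 y\in C,\ g\in H',\ yg\in C\quad\Longrightarrow\quad g\in S_yC'~.
\end{equation}
In particular $B/H'$ is Hausdorff. By their explicit description, the $S_y$ act
properly on the fibres of $O$, locally uniformly in $y$. So (\ref{star}) also shows
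that $H'$ acts properly on $O$, and hence on the conull preimage
$\widetilde O\subset\RK$.

\smallskip\noindent
{\em Step 2: Spreading along the fibres.} Let $M=(k+1)^2$. By an {\em $M$-th power}
we mean the $M$-th power of a nonnegative smooth function. Choose compactly
supported $M$-th powers $u,u_0$ on $\RR$ such that $u$ is constant near $0$,
$\supp u_0\subset(1,2)$, and $\int_{\RR^e}u(|t|)^2dt=\int u_0^2=1$. For $R\ge1$
define on $O$
\[
 f_R(y,x)=\begin{cases}
 R^{-e/2}\,u(|P_yx|/R)&\mbox{in case (T)},\\
 R^{-e/2}\,u(|P_yx|/R)\,u_0(\log(d/R))&\mbox{in case (D) with }e\ge1,\\
 R^{-1/2}\,u_0(R^{-1}\log d)&\mbox{in case (D) with }e=0.
 \end{cases}
\]
In each case $\int_{S_y}f_R(\xi s)^2ds=1$ for all $\xi=(y,x)\in O$.

For fixed $y$, write $H'=S_yZ$ with a Borel cross-section $Z$. Left Haar measure
then takes the form $ds\,d\nu(z)$. Let $J(y,z)>0$ be the constant by which
conjugation $S_y\to S_{yz}$ changes the Haar measures. For $b\in C_c^\infty(B)$,
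$b\geq0$, we get
\begin{equation}\label{tau}
 \int_{H'}(bf_R)^2(\xi g)\,dg=\int_Zb(yz)^2J(y,z)\,d\nu(z)=:\tau_b(y)~,
\end{equation}
independently of $x$ and $R$. If $\xi$ stays in a compact subset of $O$, then by
(\ref{star}) the left-hand integrand is supported in a fixed compact subset of
$H'$. Thus $\tau_b$ is smooth. It is also $H'$-invariant, and positive where $b$ is.
The argument of Remark \ref{glue}, applied to $B/H'$, now gives $M$-th powers
$b_j\in C_c^\infty(B)$ with $\sum_j\tau_{b_j}=1$.

\smallskip\noindent
{\em Step 3: Return to $H$.} Fix $b=b_j$. As $H$ is cocompact in $H'$, there is a
$2M$-th power $\beta\in C_c^\infty(H')$ with $\int_H\beta(h^{-1}g)dh=1$ for all $g$.
By (\ref{tau}), the function
\[ F_R(\xi)=\Big(\int_{H'}\beta(g)\,(bf_R)^2(\xi g)\,dg\Big)^{1/2} \]
satisfies $TF_R=\tau_b$. From now on let $R=2^n$. In case (D) we have
$F_R\in C_c(O)$, and we put $g_n=F_R$ and $g_n'=0$.

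In case (T) we still have to cut off in the variable $\xi^\perp=x-P_yx$. Take a
nonnegative $\tilde b\in C_c^\infty(B)$ which is positive on $\supp b$, and let
\[ q(\xi)=\int_{H'}(\tilde bf_1)^2(\xi g)\,|(\xi g)^\perp|^2dg
 =\int_Z\tilde b(yz)^2J(y,z)\,|(\xi z)^\perp|^2\,d\nu(z)~. \]
By the first expression $q$ is smooth and invariant. By the second it is a
polynomial in $\xi^\perp$ of degree at most two, with quadratic part
$\rho(y)|\xi^\perp|^2$, where $\rho>0$ on $(\supp b)H'$. Choose real
$\theta,\theta_1\in C_c^\infty(\RR)$ with $\theta(0)=1$ and
$\theta(t)^2+\theta_1(t)^2=\theta(t/4)^2$, and put
\[ g_n=F_R\,\theta(q/R^2)~,\qquad g_n'=F_R\,\theta_1(q/R^2)~. \]
In all cases $g_n,g_n'\in C_c(O)$, $Tg_n+Tg_n'=Tg_{n+1}$ and $Tg_n\to\tau_b$.

\smallskip\noindent
{\em Step 4: Norm estimates.} We claim that for large $n$,
\begin{equation}\label{small}
 \|g_n\|_\BB+\|g_n'\|_\BB\le C_b\,R^{-1/2}~.
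\end{equation}
Let $e\ge1$. On the supports of $g_n$ and $g_n'$, the variable $y$ stays in a fixed
compact subset of $B$, and $|x|=O(R)$. After the substitution $x\mapsto Rx$ the
supports therefore lie in a fixed compact set. Near this set the rescaled
functions $q/R^2$ have uniformly bounded derivatives of each order. The same is
true of the $M$-th roots of the rescaled functions $R^{e/2}(bf_R)(\cdot\,g)$,
$g\in\supp\beta$. Lemma \ref{root} and Bernstein's estimate give the bound
$C_bR^{-e/2}$.

Let $e=0$, so that $d=|x-c(y)|$. Then $F_R=R^{-1/2}A_R(y,R^{-1}\log d)$, where
\[ A_R(y,t)^2=\int_{H'}\beta(g)\,b(yg)^2\,u_0\big(t+R^{-1}\log a(g)\big)^2dg~. \]
For large $R$ the $A_R$ are supported in a fixed compact subset of $B\times(1,2)$.
By Lemma \ref{root}, their derivatives of order $\le k+1$ are uniformly bounded.
Take a smooth $\eta$ which equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$. The
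functions $\eta_i=\eta(\log d-i)$ extend smoothly across $d=0$. Summation by parts
gives
\begin{align*}
 A_R\Big(y,\frac{\log d}R\Big)={}&
 \sum_i\Big(A_R\big(y,\tfrac iR\big)-A_R\big(y,\tfrac{i+1}R\big)\Big)\eta_i\\
 &+\sum_i\Big(A_R\big(y,\tfrac{\log d}R\big)-A_R\big(y,\tfrac iR\big)\Big)
 (\eta_i-\eta_{i-1})~.
\end{align*}
Only the indices $0\le i\le2R+1$ contribute. After the substitution
$x\mapsto\exp(i)x$, the $i$-th terms are supported in a fixed compact set, and
their derivatives of order $\le k$ are $O(1/R)$. So both sums have $\BB$-norm
$O(1)$, which proves (\ref{small}).

Finally, apply Lemma \ref{lift} for each $b_j$. By (\ref{small}) we can choose
$n_0$, depending on $j$, so that the resulting functions have total norm at most
$2^{-j}$. Taken together, they fulfill (\ref{goal}).
\end{prf}

Nilpotent groups are amenable and unimodular. Moreover, the cyclic group generated
by a matrix $A$ with $|\det A|\neq1$ has an admissible vector \cite{LWWW,LSST}.
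This gives the following consequences.

\begin{cor}
If $H$ is abelian or nilpotent and $\pi$ has an admissible vector, then it has one
in $\LL^1\cap\LL^\infty$. In particular, for every $A\in{\rm GL}(k,\RR)$ with
$|\det A|\ne1$, expansive or not, there is $\psi\in\LL^1\cap\LL^\infty$ with
$\sum_{j\in\ZZ}|\widehat\psi(\xi A^j)|^2=1$ almost everywhere.
\end{cor}

\section{Obstructions to integrability}

We now show that the range in Theorem \ref{main}(c) cannot be enlarged for any
value of $\alpha$. The examples also show that neither amenability nor
unimodularity can be dropped from Theorem \ref{amen}.

\begin{thm}\label{sharp}
For each $\alpha\in[0,1)$ there is a closed matrix group $H$ with the following
properties: $G$ is non-unimodular, $\Delta_H=|\det|^\alpha$, the dual action is
proper on an open conull set, and $\pi$ has no admissible vector in $\LL^p$ for any
$1\le p\le p_H$. For $\alpha>0$ one can take $H$ isomorphic to the $ax+b$ group, and
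for $\alpha=0$ one can take $k=2$.
\end{thm}

Admissible vectors lie in $\LL^2$, so it is enough to exclude $p=p_H$. For
$\alpha>0$ the obstruction is a Fourier restriction estimate, which we prove by the
method of Tomas \cite{To}.

\medskip
\begin{prf}[Proof for $\alpha>0$]
Fix an integer $m>1/\alpha$, and let $k=2m$ and $c=(1+m\alpha)/(1-m\alpha)$. Let $H$
consist of the maps
\[ h(a,t):\ (y,x)\mapsto(ay,\,a^cx+ty)\qquad(a>0,\ t\in\RR) \]
of $\RR^m\times\RR^m$. It acts properly on $\{y\neq0\}$. Its left Haar measure is
$a^{-2}da\,dt$, and $\Delta_H=a^{c-1}$, while $\det=a^{m(1+c)}$. So
$\Delta_H=|\det|^\alpha\neq|\det|$. Let $p=p_H\in(1,2)$.

Choose nonzero functions $\eta,\zeta\ge0$ with
$\eta\in C_c^\infty(\RR^m\setminus\{0\})$ and $\check\zeta\in C_c^\infty(\RR^m)$, and
put $\Theta(y,x)=\eta(y)\int_\RR\zeta(x-ty)\,dt$. We claim that
\begin{equation}\label{restr}
 \int|\varphi|^2\,\Theta\le C\,[\varphi]_p^2~.
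\end{equation}
Using a smooth dyadic partition of unity, write $\zeta=\sum_{j\ge0}\zeta_j$, where
$\check\zeta_j(u)$ is supported in $|u|\asymp2^{-j}$. Then
$|\zeta_j(x)|\le C2^{-jm}(1+2^{-j}|x|)^{-2}$. The corresponding parts $\Theta_j$ of
$\Theta$ thus satisfy $\|\Theta_j\|_\infty\le C2^{-j(m-1)}$. Moreover
\[ \check\Theta_j(v,u)=\check\zeta_j(u)\int_\RR\check\eta(v+tu)\,dt~, \]
whence $\|\check\Theta_j\|_\infty\le C2^j$. We have $1/p=(1-\alpha)+\alpha/2$. By
the Riesz--Thorin theorem, the Fourier multiplier $\Theta_j$ maps $\LL^p$ to
$\LL^{p'}$ with norm at most
$C2^{j(1-\alpha)}2^{-j(m-1)\alpha}=C2^{j(1-m\alpha)}$. These bounds are summable,
and (\ref{restr}) follows.

Write $D_a=D_{h(a,0)}$. Since $h(1,t)h(a,0)=h(a,a^ct)$, we have
\[ T\varphi(y,x)=\int_0^\infty\int_\RR|D_a\varphi(y,x+ty)|^2\,dt\,\frac{da}a~. \]
Let $\tilde\eta\in C_c^\infty(\RR^m\setminus\{0\})$ equal $1$ on $\supp\eta$, and let
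$P_a$ be the Fourier multiplier $\tilde\eta(y/a)$. By (\ref{scal}), $D_a$ preserves
$[\cdot]_p$. Hence (\ref{restr}) yields, for $f\in\LL^p\cap\LL^2$,
\begin{align*}
 \iint T\widehat f(y,x)\,\eta(y)\zeta(x)\,dy\,dx
 &=\int_0^\infty\!\!\int|D_a\widehat{P_af}|^2\,\Theta\ \frac{da}a
 \le C\int_0^\infty\|P_af\|_p^2\,\frac{da}a\\
 &\le C\Big\|\Big(\int_0^\infty|P_af|^2\frac{da}a\Big)^{1/2}\Big\|_p^2
 \le C\|f\|_p^2~.
\end{align*}
In the second line we used Minkowski's inequality and the Littlewood--Paley
inequality \cite[Chapter I]{St} in the first $m$ variables.

If $\psi\in\LL^p$ is admissible, then by (\ref{cald}) so is
$f=r^{-k}\psi(\cdot/r)$, for every $r>0$. The left-hand side then equals
$\int\eta\int\zeta>0$, whereas $\|f\|_p\to0$ as $r\to\infty$. This is a
contradiction.
\end{prf}

For $\alpha=0$ the obstruction comes from potential theory.

\medskip
\begin{prf}[Proof for $\alpha=0$]
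Identify $s\in\RR$ with the line through $(s,1)$, so that matrices act from the
right by M\"obius transformations. Let $\Gamma_0<{\rm SL}(2,\RR)$ be a Schottky
group of rank three with limit set $\Lambda\subset\RR$. The compact set $\Lambda$
has measure zero and positive logarithmic capacity. The group $\Gamma_0$ acts
freely, properly and cocompactly on $D=(\CC\cup\{\infty\})\setminus\Lambda$. Let
$\Gamma$ be the kernel of a homomorphism from $\Gamma_0$ onto the free group $F_2$.
Being a nontrivial normal subgroup, it has limit set $\Lambda$ as well. The group
$H=\RR^*\Gamma$ is closed and unimodular, and it acts properly on the open conull
cone of directions outside $\Lambda$.

Suppose that $\psi\in\LL^1$ is admissible. Define a function on the projective line
by $w(\RR\xi)=\int_\RR|\widehat\psi(t\xi)|^2dt/|t|$. It is lower semicontinuous, and
$\sum_{\gamma\in\Gamma}w(s\gamma)$ equals $1$ almost everywhere, hence is at most
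$1$ everywhere. Each point of $\Lambda$ is an accumulation point of an orbit, so
$w=0$ on $\Lambda$.

Let $g$ be the Green function of $D$. We claim that every finite positive measure
$\mu$ with compact support in $\RR\setminus\Lambda$ satisfies
\begin{equation}\label{green}
 \int w\,d\mu\le2\|\psi\|_1^2\ \sup_{z\in D}\int g(z,s)\,d\mu(s)~.
\end{equation}
Let $\nu$ be the difference of $\mu$ and its balayage onto $\Lambda$. Then
$\int w\,d\nu=\int w\,d\mu$. On $\CC\setminus\RR$, the potential
$U^\nu(z)=-\int\log|z-s|\,d\nu(s)$ differs by a constant from the nonnegative
function $\int g(z,s)d\mu(s)$; see \cite[Section II.4]{ST}. Write
$|\widehat\psi|^2=\widehat F$ with $\|F\|_1\le\|\psi\|_1^2$. For $0<\epsilon<R$,
\[ \int_\RR|\widehat\psi(ts,t)|^2\,\frac{e^{-2\pi\epsilon|t|}-e^{-2\pi R|t|}}{|t|}\,dt
 =\int_{\RR^2}F(x)\log\frac{R^2+(sx_1+x_2)^2}{\epsilon^2+(sx_1+x_2)^2}\,dx~. \]
For $x_1\neq0$, the $\nu$-integral of the logarithm equals
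$2U^\nu(z_\epsilon)-2U^\nu(z_R)$, where $z_r=(-x_2+ir)/x_1$. As $\epsilon\to0$ and
$R\to\infty$, the left-hand side increases to $w(s)\le1$. This proves
(\ref{green}).

The surface $X=D/\Gamma$ is a regular covering of the compact surface $D/\Gamma_0$,
with non-amenable covering group $F_2$. By a theorem of Brooks \cite{Br}, the
Laplacian of a lifted conformal metric on such a covering has spectrum bounded
away from zero. Thus $X$ has a Green function $g_X$, and the Green operator is
bounded on $\LL^2(X)$. Regarding $g_X$ as a function on $D\times D$, we have
$\sum_{\gamma\in\Gamma}g(z,s\gamma)\le g_X(z,s)$, by the minimality of Green
potentials.

Let $\sigma$ be normalized Lebesgue measure on a compact interval in
$\RR\setminus\Lambda$ which avoids the $\Gamma_0$-orbit of $\infty$. The function
$u(z)=\int g_X(z,s)d\sigma(s)$ is continuous on $X$. Outside a compact set it is
harmonic and, by Harnack's inequality, dominated by the Green potential of a bump
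function. So $u\in\LL^2(X)$. Since $X$ covers a compact surface, the mean value
inequality shows that $u$ vanishes at infinity.

Given $n$, pick $q_1,\dots,q_n\in\Gamma_0$ which move the compact set
$\{u\ge1/n\}\subset X$ to pairwise disjoint sets. Then
$\sum_iu(zq_i^{-1})\le\|u\|_\infty+1$ for all $z$. Apply (\ref{green}) to the sum of
the images of $\sigma$ under $\gamma q_i$, where $1\le i\le n$ and $\gamma$ runs
through a finite subset of $\Gamma$. Exhausting $\Gamma$, and using the
$\Gamma_0$-invariance of $g$ as well as $\Gamma q_i=q_i\Gamma$, we obtain
\[ n=\sum_{i=1}^n\int\sum_{\gamma\in\Gamma}w(s\gamma q_i)\,d\sigma(s)
 \le2\|\psi\|_1^2\,(\|u\|_\infty+1)~. \]
This fails for large $n$.
\end{prf}

Our last example shows that in Theorem \ref{main}(c), properness cannot be
weakened to the hypothesis $U\subset\Omega_{rc}$ of \cite{FM}. It is modelled on
Katznelson's sets of uniqueness of positive measure \cite{Ka}.

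\begin{prop}\label{katz}
There is a discrete group $H<{\rm GL}(3,\RR)$ such that $\Omega_{rc}$ is conull and
$\pi$ has admissible vectors, but none of them lies in $\LL^p$ for any $1\le p<2$.
\end{prop}
\begin{prf}
Parametrize the lines in $\RR^2$ by their angle $\theta\in\RR/\pi\ZZ$. To an arc
$|\theta-\theta_0|\le\delta$ we associate the shear $(x,y)\mapsto(x+Ly,y)$, where
$L=2\cot\delta$ and the orthonormal coordinates have the line $\theta_0$ as
$x$-axis. Its nonzero powers map the complement of the arc into the arc. We
construct disjoint closed arcs in stages, finitely many at each stage. Let $E_n$ be
the complement of the arcs chosen before stage $n$, and $\Gamma_n$ the group
generated by their shears. Put $E=\bigcap E_n$ and $\Gamma=\bigcup\Gamma_n$. By the
ping-pong argument, the sets $E\gamma$, $\gamma\in\Gamma$, are pairwise disjoint.

$\Gamma_n$ is a finitely generated Fuchsian group of the second kind, and $E_n$
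consists of the free sides of a fundamental polygon. So $E_n\Gamma_n$ is conull,
and there is a finite $F_n\subset\Gamma_n$ with $|E_nF_n|>\pi-1/n$. At stage $n$ we
first fix $\epsilon\in(0,1)$ so small that $|AF_i|\le2^{-n}$ whenever
$|A|\le2\epsilon$ and $i\le n$. The new arcs will have total length at most
$2\epsilon$. This ensures that $E\Gamma$ is conull; in particular $|E|>0$, and
$\Gamma$ is discrete.

Divide the circle into $N$ equal intervals. In the middle of each interval
contained in $E_n$, place an arc of radius $\delta=\epsilon/N$. Let $b_N$ equal
$\pi n/(2\epsilon)$ on the concentric arcs of radius $\delta/n$, and zero elsewhere.
As $N\to\infty$, the $b_N$ stay bounded and converge weak$^*$ to ${\bf 1}_{E_n}$. Fix
a nonzero $a\in C_c^\infty((1,2))$ with $0\le a\le1$, independent of $n$, and put
$\Theta_N(\xi)=a(|\xi|)(b_N-{\bf 1}_{E_n})(\theta)$. In polar coordinates,
\[ \check\Theta_N(v)=\int_0^{2\pi}(b_N-{\bf 1}_{E_n})(\theta)\,
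 \tilde a(v_1\cos\theta+v_2\sin\theta)\,d\theta \]
with a Schwartz function $\tilde a$. The second factor depends continuously on $v$
in $\LL^1(d\theta)$ and tends to zero as $v\to\infty$, so it ranges over a
relatively compact set. Hence $\|\check\Theta_N\|_\infty\to0$. By interpolation we
can fix $N$ so that the multiplier $\Theta_N$ has norm at most $1/n$ from $\LL^p$
to $\LL^{p'}$, for all $1\le p\le2-1/n$. We also require that the centres of the
arcs be $1/n$-dense in $E_n$. This completes stage $n$.

Now let $f\in\LL^p(\RR^2)$, $1\le p<2$, satisfy
\begin{equation}\label{bdd}
 \sum_{\gamma\in\Gamma}|\widehat f(\xi\gamma)|^2\le1\quad\mbox{a.e.}
\end{equation}
Summing over the powers of one shear gives $\int|\widehat f(x,y)|^2dx\le L|y|$. So
the integral of $|\widehat f|^2$ over the strip $|y|\le2\delta/n$ is at most
$8\delta/n^2$. Adding over the at most $N$ arcs of stage $n$, we find
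$\int|\widehat f|^2a\,b_N\le4\pi/n$. For large $n$ it follows that
\[ \int|\widehat f|^2a\,{\bf 1}_{E}\le\int|\widehat f|^2a\,{\bf 1}_{E_n}
 \le(4\pi+\|f\|_p^2)/n~. \]
Thus the left-hand side is zero. Condition (\ref{bdd}) is preserved by scalar
dilations and by $\Gamma$, and $E\Gamma$ is conull. Therefore $f=0$.

Let $H=\Gamma\times2^\ZZ$ act on $\RR^2\times\RR$. Suppose that $\psi\in\LL^p(\RR^3)$
is admissible. By the inequalities of Minkowski and Hausdorff--Young, its partial
Fourier transform in the last variable lies in $\LL^p(\RR^2)$ for almost every
$\xi_3$. It satisfies (\ref{bdd}), so $\psi=0$, which is absurd.

The cone $\widetilde E$ over $E$ is a measurable fundamental domain for $\Gamma$.
Hence $H$ has one too, and $\pi$ has an admissible vector by \cite{Fu}. Since
$\Gamma$ preserves area, we have
$\int_{\widetilde E}\#\{\gamma:\xi\gamma\in C\}\,d\xi=|C|<\infty$ for each ball $C$.
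So almost every $\Gamma$-orbit is free, closed and discrete, and $\Omega_{rc}$ is
conull.
\end{prf}

\begin{rem}
In this example the lines fixed by conjugates of the shears are dense, so that
$\Omega_{rc}$ has empty interior. Thus $\Omega_{rc}$ need not be open, contrary to
a statement in the appendix of the arXiv version of \cite{FM}. That statement is
not used here.
\end{rem}

\section*{Concluding remarks}

Theorem \ref{main} characterizes the existence of integrable wavelets for all
non-resonant groups. For resonant groups, Theorems \ref{main} and \ref{sharp}
determine exactly which exponents are guaranteed by properness and the value of
$\alpha$. The known nonexistence of wavelets for unimodular $G$ fits in as the case
$\alpha=1$, $p=2$.

We have not determined the possible exponents $p\le p_H$ for each individual
resonant group. They depend on more than $\alpha$. For instance, the choice $m=1$
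in the proof of Theorem \ref{sharp} gives a shearlet group with the same $\alpha$,
which has open orbits and hence Schwartz wavelets. The first case left open by
Theorem \ref{amen} is that of integrable wavelets for connected, unimodular,
non-amenable groups.

\appendix
\section{Cocompact hulls and generic orbits}

In this appendix, {\em definable} means definable in the real field with the
exponential function. This structure is o-minimal by Wilkie's theorem \cite{Wi}. We
use the following consequences \cite[Chapters 3 and 4]{Dr}. The domain of a
definable function splits into finitely many cells on which the function is
continuous. The frontier $\overline A\setminus A$ of a nonempty definable set has
smaller dimension than $A$. Dimension is additive in definable fibrations. A
definable subset of $\RR^n$ of dimension less than $n$ is a null set.

The first lemma is a variant of the syndetic hull construction of \cite{FG}.

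\begin{lemma}\label{hull}
Let $H$ be amenable, or have finitely many components. There are an open normal
subgroup $H_1$ of finite index in $H$ and a closed definable matrix group
$H'\supset H_1$, such that $H'/H_1$ is compact and carries an invariant measure. If
$\pi$ has an admissible vector, almost all stabilizers of $H'$ in $\RK$ are
compact.

If $H$ is amenable, then $H'=K\ltimes S$ with $K$ compact and $S$ closed, connected
and definable. Moreover $\RK$ has an $H'$-invariant flag on whose successive
quotients $S$ acts by positive scalars.
\end{lemma}
\begin{prf}
Let $L$ be the identity component, as a Lie group, of the real Zariski closure of
$H$, and let $H_1=H\cap L$. The identity component $H_0$ of $H$ is normal in $L$. We
first show that $[L,L]/(H_1\cap[L,L])$ is compact and has an invariant measure. If
$H$ has finitely many components, then $[L,L]\subset H_0$, because a linear Lie
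algebra and its algebraic hull have the same derived algebra.

If $H$ is amenable, so is its Zariski closure, by Moore's theorem
\cite[Theorem 4.1.15]{Zi}. Hence $L=(K\times A)\ltimes N$, where $K$ is compact, $A$
is connected and diagonalizable over $\RR$, and $N$ is unipotent. The quotient of
$L/H_0$ by its radical is compact and semisimple. The image of $H_1$ in it is
dense, since compact matrix groups are real algebraic. On the other hand,
$H_1/H_0$ is discrete, so by Auslander's theorem \cite[Theorem 8.24]{Ra} the closure
of this image has solvable identity component. Thus $L/H_0$ is solvable, and $H_0$
contains the last term $L_\infty$ of the derived series of $L$. The image of
$[H_1,H_1]$ in the unipotent group $[L,L]/L_\infty$ is Zariski dense. A closed
Zariski dense subgroup of a unipotent group has compact quotient with invariant
measure \cite[Theorem 2.1]{Ra}. This proves the assertion.

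Consequently $H_2=H_1[L,L]$ is closed, and $H_2/H_1$ is compact. Its unique
$[L,L]$-invariant probability measure is $H_2$-invariant. The connected abelian Lie
group $L/H_2$ is the product of a torus and some $\RR^r$. Let $H'$ be the kernel of
the resulting homomorphism $\phi:L\to\RR^r$. Then $H'/H_2$ is a torus, so $H'/H_1$
has the required properties. The map $\phi$ factors through the algebraic
abelianization of $L$, which is the product of an algebraic torus and a vector
group. Its components are therefore linear combinations of semialgebraic functions
and of logarithms of such functions. Hence $H'$ is definable.

In the amenable case let $S=AN\cap\ker\phi$. It is connected, as the exponential map
of $AN$ is bijective, and $H'=K\ltimes S$. Any composition series of the $L$-module
$\RK$ serves as the flag.

Finally, let $\psi$ be admissible. Write $H$ as a disjoint union of cosets $H_1h_i$,
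and put $f=\sum_i|D_{h_i}\widehat\psi|^2$. Then $\int_{H_1}f(\xi h)dh=1$ almost
everywhere. Integrating over $H'/H_1$ shows that $0<\int_{H'}f(\xi g)dg<\infty$ for
almost every $\xi$. The integrand is left invariant under the stabilizer of $\xi$,
which must therefore be compact.
\end{prf}

\begin{lemma}\label{generic}
Let $L$ be a closed definable matrix group, and $Y$ the quotient of $\RK$ by an
$L$-invariant subspace. There is an open conull set $B\subset Y$ such that for each
compact $C\subset B$ there is a compact $C'\subset L$ with
\[ y\in C,\ g\in L,\ yg\in C\quad\Longrightarrow\quad g\in L_yC'~. \]
$B$ is invariant under all matrices which normalize $L$ and preserve the subspace.
\end{lemma}
\begin{prf}
Let $n=\dim Y$, and let $B_0$ be the Zariski open set of points whose orbits have
the maximal dimension $r$. The orbit relation ${\mathcal R}\subset B_0\times B_0$ is
definable, of dimension $n+r$. On it we consider the definable function
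\[ F(y,y')=\min\{\|g\|+\|g^{-1}\|:g\in L,\ yg=y'\}~. \]
Let $Z$ be the set of points of $B_0\times B_0$ in every neighborhood of which $F$
is unbounded. Split ${\mathcal R}$ into cells on which $F$ is continuous. Then $Z$ is
contained in the union of their frontiers, so $\dim Z<n+r$. Since $Z$ is invariant
under $L\times L$, its nonempty fibres over the first factor have dimension at least
$r$. Its first projection therefore has dimension less than $n$. Let $B$ be the
complement in $B_0$ of the closure of this projection. The invariance of $B$ is
clear from the construction. For compact $C\subset B$, the function $F$ is bounded on
${\mathcal R}\cap(C\times C)$, which is the assertion.
\end{prf}

\begin{prop}\label{auto}
Let $H$ be amenable, or have finitely many components. If $\pi$ has an admissible
vector, then $\RK$ is essentially proper.
\end{prop}
\begin{prf}
Take $H_1$ and $H'$ from Lemma \ref{hull}. The definable function
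$\xi\mapsto\sup\{\|g\|:g\in H'_\xi\}$ is finite almost everywhere. So the open
$H'$-invariant set on which it is locally bounded is conull. Intersect it with the
set $B$ which Lemma \ref{generic} provides for $L=H'$ and $Y=\RK$. On the resulting
set $O$ the group $H'$, and hence $H_1$, acts properly. The intersection of the
finitely many sets $Oh$, $h\in H$, is open, conull and $H$-invariant, and $H$ acts
properly on it.
\end{prf}

\end{document}
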